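\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newdefinition{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Spc}{\operatorname{Spc}}
\newcommand{\Tr}{\operatorname{Trace}}
\newcommand{\I}{\mathcal{I}}

\begin{document}

\begin{frontmatter}
\title{Injectivity and stability at infinity for planar Hurwitz vector fields:\\ a counterexample and a sharp replacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a differentiable vector field, defined outside a disk of $\R^2$, whose Jacobian matrices have only eigenvalues with negative real part. A theorem of Rabanal asserts that $X$ is injective near infinity and that, for some constant $v$, infinity is an attractor or a repellor of $X+v$. We show by a real analytic example that both assertions are false. We then give a short, self-contained proof of a corrected theorem. All the asserted conclusions hold if and only if $X$ is injective on one closed curve around the disk. This is the case when the real eigenvalues at $z$ are at most $-\mu(\|z\|)$, where $\mu$ is positive, nonincreasing and has divergent integral. The divergence of the integral cannot be weakened.
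\end{abstract}
\end{frontmatter}

\section{Introduction}

A linear vector field whose eigenvalues have negative real parts carries every point to the origin. In the plane, a nonlinear field with a rest point behaves in the same way if its Jacobian matrix has this property everywhere \cite{Fe,Gl,Gu}. Olech \cite{Ol} had earlier reduced this statement to the injectivity of the field as a map.

When the hypothesis is made only outside a compact set, one asks for the phase portrait near infinity. Gutierrez and Teixeira \cite{GT} related it to the sign of the integral of the divergence, and Gutierrez and Sarmiento \cite{GS} treated $C^1$ fields defined only outside a disk. For fields that are merely differentiable, the following is contained in \cite{GR,GPR}. Here $\Spc(X)$ is the set of all eigenvalues of all the matrices $DX(z)$, and $X$ is called \textbf{Hurwitz} if each of them has negative real part.

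\begin{thm}[Gutierrez--Rabanal, Gutierrez--Pires--Rabanal]\label{thm:old}
Let $X$ be a differentiable Hurwitz vector field outside a disk, with $\Spc(X)\cap(-\varepsilon,0)=\emptyset$ for some $\varepsilon>0$. Then $X$ agrees near infinity with a topological embedding of $\R^2$, and infinity is an attractor or a repellor of $X+v$ for some $v\in\R^2$.
\end{thm}

Later work allows the real eigenvalues to approach zero at a controlled rate. Rabanal \cite{R05} introduced the $B$-condition, which corresponds to the rate $1/\|z\|$. Liu \cite{Liu} stated the embedding property under a divergent-integral condition, close to \eqref{eq:H} below. Finally, the main theorem of \cite{R13} claims that the Hurwitz condition suffices by itself.

That theorem cannot be proved at its stated strength, because it is false. With $r=\sqrt{x^2+y^2}$, consider
\begin{equation}\label{eq:first}
X(x,y)=\frac{(x^3,-y^3)}{r^3}-\frac{(x,y)}{1+r}.
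\end{equation}
The eigenvalues of $DX$ are $-(1+r)^{-1}$ and $-(1+r)^{-2}$; see \eqref{eq:jac}. But $X(x,y)=X(-x,y)$ whenever $x^2=r^3/(1+r)$, so $X$ is injective on no circle centered at the origin. A similar field refutes the claim about attractors and repellors. In this paper we determine when the claimed conclusions do hold, and prove them directly. The argument also gives a short proof of Theorem~\ref{thm:old}.

We write $D_r$ for the open disk of radius $r$ about the origin, $S_r$ for its boundary, and $U=\R^2\setminus\overline D_\sigma$, where $\sigma>0$. A Jordan curve $C$ is oriented counterclockwise and bounds the open disk $D(C)$. It is a \textbf{surrounding curve} if $\overline D_\sigma\subset D(C)$. For $w\notin X(C)$, we denote by $\deg(X,C,w)$ the winding number of $X|_C$ about $w$.

\section{Statements of the results}

Let $X:U\to\R^2$ be differentiable, not necessarily $C^1$. Following \cite{GPR,R13}, infinity is an \textbf{attractor} (resp.\ a \textbf{repellor}) of $X$ if:
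\begin{itemize}
\item every disk $D_r$ is enclosed by a surrounding curve $C_r$ transversal to $X$;
\item for some $s$, every positive (resp.\ negative) semi-trajectory starting outside $C_s$ tends to infinity.
\end{itemize}
By a transversal curve we mean a $C^1$ Jordan curve along which the normal component of $X$ never vanishes. Our counterexample violates the second requirement, so it does not depend on this convention.

The \textbf{index at infinity} is $\I(X)=\int_{\R^2}\Tr(D\widehat X)\,dx\,dy$. Here $\widehat X$ is a differentiable field on $\R^2$ that equals $X$ outside some disk, and the positive or the negative part of $\Tr(D\widehat X)$ must be integrable. The value does not depend on $\widehat X$ \cite[Lemma 12]{GPR}.

Theorem 2 of \cite{R13} asserts that every differentiable Hurwitz field $X:U\to\R^2$ has the following three properties.
\begin{enumerate}
\item[(P1)] Each point of $U$ is the initial point of a unique positive semi-trajectory. Moreover, an extension $\widehat X$ as above exists, and $\I(X)\in[-\infty,+\infty)$.
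\item[(P2)] Outside some disk, $X$ coincides with an injective local homeomorphism $\widetilde X:\R^2\to\R^2$.
\item[(P3)] For some $v\in\R^2$, infinity is an attractor of $X+v$ if $\I(X)\ge0$, and a repellor of $X+v$ if $\I(X)<0$.
\end{enumerate}

Our first result says what is true.

\begin{thm}\label{thm:main}
Let $X:U\to\R^2$ be a differentiable Hurwitz vector field.
\begin{enumerate}
\item[(i)] Property {\rm(P1)} holds.
\item[(ii)] Given $v\in\R^2$, infinity is an attractor or a repellor of $X+v$ if and only if $\deg(X,C,-v)$ is defined and positive for some surrounding curve $C$. In that case it is an attractor if $\I(X)\geq0$ and a repellor if $\I(X)<0$.
\item[(iii)] Property {\rm(P2)} holds if and only if $X$ is injective on some surrounding curve, and {\rm(P2)} implies {\rm(P3)}.
\item[(iv)] All three properties hold if there is a positive nonincreasing function $\mu$ such that
\begin{equation}\label{eq:H}
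\int^{\infty}\mu(r)\,dr=\infty\quad\text{and}\quad\lambda\le-\mu(\|z\|)\ \text{ for every real eigenvalue $\lambda$ of $DX(z)$, $z\in U$.}
\end{equation}
\end{enumerate}
\end{thm}

Theorem~\ref{thm:old} is the case of constant $\mu$. The second result shows that (iv) is sharp.

\begin{thm}\label{thm:counter}
Let $\mu:[0,\infty)\to(0,\infty)$ be continuous, nonincreasing and integrable. There is a $C^1$ vector field $X$ on $\R^2\setminus\{0\}$, real analytic if $\mu$ is, such that the eigenvalues of $DX(z)$ are real and at most $-\mu(\|z\|)$, and, for every $\sigma>0$:
\begin{enumerate}
\item[(i)] there is no $v\in\R^2$ for which infinity is an attractor or a repellor of $X+v$;
\item[(ii)] $X$ is injective on no surrounding curve.
\end{enumerate}
\end{thm}

These examples have $\I(X)=-\infty$. We do not decide whether (P2) and (P3) hold for all Hurwitz fields of finite index.

\subsection{Description of the proofs}

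The earlier proofs study the foliations by level curves of the components of $X$, their half-Reeb components, and curves with a minimal number of tangencies. We use none of these, and no result of the papers above enters our arguments. The outside tools are the Brouwer degree, the Jordan--Schoenflies and Poincar\'e--Bendixson theorems, and standard real analysis.

Section~\ref{sec:3} treats injectivity. We take a largest polygon with vertices in a given finite set, where an edge is an arc with straight image. Under \eqref{eq:H} triangles can be lifted through $X$, and this forces the image of the polygon to be convex. A count of preimages then gives (P2). Excluding concave boundary points of the image is an idea of Efimov (see \cite{Al}; compare \cite{GV}). Our lifting lemma transfers to the inverse map the device of \cite{CGL,FGR}, in which an eigenvalue appears at an extremum along a line and the line is then rotated. We also borrow Hopf's secant homotopy and the classical way of finding a diagonal of a polygon.

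Section~\ref{sec:4} treats the dynamics. Olech's estimate of the flux across an orthogonal trajectory \cite{Ol} shows that a wide annulus cannot be crossed in both directions. A Lyapunov function, defined by an infimum over paths in the spirit of \cite{Co,FP}, then gives a closed transversal. Related criteria for $C^1$ fields are in \cite{GT,AGG}. Section~\ref{sec:5} proves both theorems and locates the error in \cite{R13}.

\section{Local homeomorphisms that are injective near infinity}\label{sec:3}

In this section $X:U\to\R^2$ is differentiable and $\Spc(X)\cap[0,+\infty)=\emptyset$.

\subsection{Counting preimages}

\begin{lem}\label{lem:local}
The following statements hold.
\begin{enumerate}
\item[(a)] $X$ is an orientation preserving local homeomorphism with differentiable local inverses.
\item[(b)] Let $C,C'$ be surrounding curves with $C\subset D(C')$, and let $w\notin X(C\cup C')$. Then $w$ has exactly $\deg(X,C',w)-\deg(X,C,w)$ preimages between $C$ and $C'$.
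\item[(c)] Let $\gamma:\R/\mathbb Z\to U$ parametrize a Jordan curve counterclockwise. For small $\varepsilon>0$, the loop $s\mapsto X(\gamma(s+\varepsilon))-X(\gamma(s))$ has winding number $1$ about $0$. If $X\circ\gamma$ is injective, it runs counterclockwise.
\end{enumerate}
\end{lem}

\begin{proof}
Put $X_t(z)=tX(z)-(1-t)z$ for $0\le t\le1$. The real eigenvalues of $DX_t$ are negative, so $\det DX_t>0$. Hence every solution of $X_t(z)=w$ is isolated and has local degree $+1$, and the Brouwer degree counts the solutions. This gives (b).

Fix $z_0\in U$. By differentiability at $z_0$, there are $m>0$ and a closed disk $N$ of center $z_0$ and radius $\eta$ such that $\|X_t(z)-X_t(z_0)\|\ge m\|z-z_0\|$ for all $z\in N$ and all $t$. Thus $X_t|_N$ has degree $1$ at $X_t(z_0)$, and so at every $w$ with $\|w-X_t(z_0)\|<m\eta$. Each such $w$ has exactly one preimage in $N$. Therefore the maps $X_t$ are open, and they are all injective on one neighborhood of $z_0$. This gives (a).

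By compactness, for small $\varepsilon$ the loops $X_t(\gamma(s+\varepsilon))-X_t(\gamma(s))$ avoid $0$. So the loop in (c) has the same winding number as $\gamma(s+\varepsilon)-\gamma(s)$. For any Jordan curve $\gamma$, this last number is $1$ or $-1$ according to the orientation. Indeed, extend $e^{2\pi is}\mapsto\gamma(s)$ to an embedding $\phi$ of the closed unit disk, and use the homotopy $\gamma(s+\varepsilon)-\phi(\tau e^{2\pi is})$, $0\le\tau\le1$. Applying this fact to $\gamma$, and to $X\circ\gamma$ when it is injective, proves (c).
\end{proof}

\subsection{Lifting triangles}

Fix $O\in U$ and put $o=X(O)$. Let $\Omega$ be the set of points $w$ such that the straight segment $[o,w]$ lifts through $X$ to a path starting at $O$, and let $G(w)$ be the end of that path. As for any local homeomorphism, $\Omega$ is open and star-shaped, $G$ is continuous, and $X\circ G=\mathrm{id}$. Moreover, $w\in\Omega$ whenever $[o,w)\subset\Omega$ and $G([o,w))$ lies in a compact subset of $U$. By Lemma~\ref{lem:local}, $G$ is a differentiable, orientation preserving embedding.

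In a triangle with vertex $o$, we call the side opposite to $o$ the \emph{base} and the other two the \emph{legs}.

\begin{lem}\label{lem:triangle}
Assume \eqref{eq:H}. Let $T$ be a closed triangle with vertex $o$. Suppose that $\Omega$ contains $T$, except possibly for interior points of the base, and that $\|G\|\ge R>\sigma$ on $T\cap\Omega$. Then $T\subset\Omega$.
\end{lem}

\begin{proof}
Take $o=0$ and suppose that $T\not\subset\Omega$. We first enlarge $T$. Fix $R'\in(\sigma,R)$. By compactness there is $\kappa>0$ such that, for each $z\in S_{R'}$, the local inverse sending $X(z)$ to $z$ maps the disk of radius $\kappa$ about $X(z)$ into $D_R$. Let $T'=(1+\eta)T$, with $\eta>0$ so small that the legs of $T'$ lie in $\Omega$ and $\eta\operatorname{diam}T<\kappa$. Then $\|G\|>R'$ on $T'\cap\Omega$, because $\|G(w)\|=R'$ would give $\|G(w/(1+\eta))\|<R$.

Let $\rho_0$ be the maximum of $\|G\|$ on the legs of $T'$. For $\rho>\rho_0$, the compact set
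\[
K_\rho=T'\setminus\{w\in\Omega:\|G(w)\|<\rho\}
\]
meets $T$ and misses the legs. Choose distinct unit vectors $n_1,\dots,n_5$, in counterclockwise order, so close to the outer normal of the base that each $\langle\cdot,n_i\rangle$ is larger on the base of $T'$ than anywhere on $T$. Let $t_i(\rho)$ be the minimum of $\langle\cdot,n_i\rangle$ on $K_\rho$, attained at $w_i$. The functions $t_i$ are positive, bounded and nondecreasing.

The triangle $\Delta_i(\rho)=\{w\in T':\langle w,n_i\rangle\le t_i(\rho)\}$ misses the base of $T'$. If $w\ne0$ belongs to it, then $[0,w)$ misses $K_\rho$, so $R'<\|G\|<\rho$ on $[0,w)$. Hence $\Delta_i(\rho)\subset\Omega$, $\|G\|\le\rho$ on $\Delta_i(\rho)$, and $\|G(w_i)\|=\rho$.

\begin{enumerate}
\item[(a.1)] There is $\delta\in(0,1)$ such that, for each $\rho>\rho_0$, some $i$ satisfies $|\langle G(w_i),n_i\rangle|\ge2\delta\rho$.
\end{enumerate}
If this fails for a small $\delta$, each $G(w_i)/\rho$ is close to one of the unit vectors $\pm n_i^\perp$, and the same sign occurs for three indices. When $\delta$ is small in terms of the $n_i$ alone, these three points $G(w_i)$ are distinct and lie on $S_\rho$ in counterclockwise order. The corresponding $w_i$ lie on distinct rays from $0$, since $\|G\|<\rho$ on $[0,w_i)$. For $i<j$, minimality gives
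\[
\det(w_i,w_j)\det(n_i,n_j)=\langle w_i,n_i\rangle\langle w_j,n_j\rangle-\langle w_j,n_i\rangle\langle w_i,n_j\rangle\le0 .
\]
So the three segments $[0,w_i]$ leave $0$ in clockwise order, and their images under $G$ leave $O$ in clockwise order. These images meet only at $O$ and stay in $D_\rho$ until they end on $S_\rho$. By the Jordan curve theorem their ends are in clockwise order too. This contradiction proves (a.1).

\begin{enumerate}
\item[(a.2)] If $\delta\rho>\rho_0$ and $i$ is as in (a.1), then $t_i(\rho)-t_i(\delta\rho)\ge\delta\rho\,\mu(\rho)$.
\end{enumerate}
Write $n=n_i$ and $u=\pm\langle G,n\rangle$, with the sign for which $u(w_i)\geq2\delta\rho$. Given $L>1/\mu(\rho)$, maximize
\[
u(w)-L\big(\langle w,n\rangle-t_i(\delta\rho)\big)
\]
on the trapezoid $\{w\in\Delta_i(\rho):\langle w,n\rangle\ge t_i(\delta\rho)\}$. On the legs, and on the side $\langle w,n\rangle=t_i(\delta\rho)$, this function is at most $\delta\rho$. At a maximum point $w$ located anywhere else, the derivative of $u$ is zero along $n^\perp$ and at least $L$ along $n$. Then $n$ is an eigenvector of the transpose of $DG(w)$, with eigenvalue of modulus at least $L$. So $DX(G(w))$ has a real eigenvalue of modulus at most $1/L<\mu(\rho)\le\mu(\|G(w)\|)$, contrary to \eqref{eq:H}. The maximum is therefore at most $\delta\rho$. Evaluating at $w_i$ and letting $L\to1/\mu(\rho)$ gives (a.2).

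Finally put $t=t_1+\dots+t_5$ and $\rho_k=\delta^{-k}\rho_0$. For $k\ge2$,
\[
t(\rho_k)-t(\rho_{k-1})\ge\delta\rho_k\,\mu(\rho_k)\ge\delta^2\int_{\rho_k}^{\rho_{k+1}}\mu(r)\,dr .
\]
This is impossible, since $t$ is bounded and the integral of $\mu$ diverges.
\end{proof}

\subsection{Convex polygons and topological embeddings}

\begin{prop}\label{prop:polygon}
Assume \eqref{eq:H}. For every $R>\sigma$ there is a Jordan curve $P$, enclosing $\overline D_R$, which $X$ maps homeomorphically onto a convex polygon.
\end{prop}

\begin{proof}
Call an arc of $U$ an \emph{$X$-segment} if $X$ maps it homeomorphically onto a straight segment. An \emph{$X$-polygon} is a Jordan curve made of finitely many $X$-segments, its edges. Join consecutive points of a fine subdivision of $S_{R+1}$ by short $X$-segments. The result is a finite graph that misses $\overline D_R$ and winds around it, so it contains an $X$-polygon enclosing $\overline D_R$. Let $\mathcal V$ be the set of vertices of this polygon.

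An $X$-segment is determined by its initial point and the image of its final point, so only finitely many have both ends in $\mathcal V$. Among the $X$-polygons that enclose $\overline D_R$ and have their vertices in $\mathcal V$, choose $P$ with $D(P)$ maximal under inclusion. Let $E=\R^2\setminus\overline{D(P)}$.

\begin{enumerate}
\item[(b.1)] No $X$-segment joins two vertices of $P$ through $E$.
\end{enumerate}
Indeed, together with one of the two arcs of $P$ between its ends, it would bound a larger disk.

\begin{enumerate}
\item[(b.2)] The closed polygonal line $X(P)$ never turns right.
\end{enumerate}
Suppose that it turns right at $o=X(O)$, where $O$ is a vertex with neighbors $O'$ and $O''$. Let $T$ be the triangle with vertices $o,X(O'),X(O'')$, and let $T_\tau=o+\tau(T-o)$. The map $G$ based at $O$ sends the legs of $T$ onto the edges $OO'$ and $OO''$. Since $X$ preserves orientation, for small $\tau>0$ we have $T_\tau\subset\Omega$, and $G$ sends $T_\tau$ minus its legs into $E$. Let $t$ be the supremum of the numbers $\tau\le1$ with this property. Then $G(\operatorname{int}T_t)\subset E$, and $T_t\subset\Omega$ by Lemma~\ref{lem:triangle}. Let $\beta$ be the image under $G$ of the open base of $T_t$. There are three cases.
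\begin{itemize}
\item $\beta$ contains a vertex $Z$ of $P$. Then $G([o,X(Z)])$ contradicts (b.1).
\item $\beta$ meets $P$ but contains no vertex. An edge meeting $\beta$ cannot enter $G(\operatorname{int}T_t)$, so it runs along $\beta$ and contains all of $\beta$. Then $P$ contains the Jordan curve $G(\partial T_t)$ and so equals it. This gives $G(\operatorname{int}T_t)=D(P)$, which is absurd.
\item $\beta$ misses $P$, so $\beta\subset E$. If $t=1$, the closure of $\beta$ contradicts (b.1). If $t<1$, the ends of $\beta$ are interior points of the edges $OO'$ and $OO''$, and $t$ can be increased.
\end{itemize}
This proves (b.2).

By (b.2) and local injectivity, $X(P)$ turns left through an angle in $[0,\pi)$ at each vertex. By Lemma~\ref{lem:local}(c), these angles add up to $2\pi$. Hence $X(P)$ is a convex polygon traversed once.
\end{proof}

The next proposition does not assume \eqref{eq:H}.

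\begin{prop}\label{prop:count}
Let $C$ be a surrounding curve and $E=\R^2\setminus\overline{D(C)}$. For every $w\notin X(C)$,
\begin{equation}\label{eq:count}
\#\{z\in E:X(z)=w\}\le1-\deg(X,C,w).
\end{equation}
If $X$ is injective on $C$, then $X|_{\overline E}$ extends to an injective local homeomorphism of $\R^2$.
\end{prop}

\begin{proof}
We first show that $\deg(X,C,w)\le1$. For small $\varepsilon>0$ and all $w'$ near $w$, the map $Y=X-\varepsilon\,\mathrm{id}$ has $\deg(Y,C,w')=\deg(X,C,w)$. It satisfies \eqref{eq:H} with $\mu=\varepsilon$. Take a curve $P$ enclosing $C$ from Proposition~\ref{prop:polygon} applied to $Y$, and take $w'$ off the polygon $Y(P)$. Lemma~\ref{lem:local}(b) gives $\deg(Y,C,w')\le\deg(Y,P,w')\le1$.

The set $X^{-1}(w)$ is discrete, so arbitrarily large circles avoid it. The degree on these circles is at most $1$, and Lemma~\ref{lem:local}(b) yields \eqref{eq:count}.

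Now let $X$ be injective on $C$. By Lemma~\ref{lem:local}(c), $\deg(X,C,w)$ is $1$ inside the Jordan curve $X(C)$ and $0$ outside it. By \eqref{eq:count}, the set $X(E)$ misses the inside, and being open it also misses $X(C)$. By \eqref{eq:count} again, $X$ is injective on $E$. The Schoenflies theorem extends $X|_C$ to a homeomorphism between the closed disks bounded by $C$ and $X(C)$. Gluing it to $X|_{\overline E}$ gives a continuous injection of $\R^2$, which is a local homeomorphism by invariance of domain.
\end{proof}

\section{Vector fields with negative divergence}\label{sec:4}

In this section $Y:U\to\R^2$ is differentiable and $\Tr(DY)<0$ everywhere.

\subsection{Flux, uniqueness and the index}

\begin{lem}\label{lem:green}
The function $\Tr(DY)$ is locally integrable and is the distributional divergence of $Y$. Consequently the mollifications of $Y$ have negative divergence, and Green's formula holds for $Y$ on compact regions of $U$ bounded by piecewise $C^1$ Jordan curves.
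\end{lem}

\begin{proof}
We begin with Goursat's argument. If the flux out of some square in $U$ were nonnegative, repeated quartering would give squares with nonnegative flux shrinking to a point $z$. But the ratio of flux to area tends to $\Tr(DY(z))<0$. So the flux out of every square is negative. By averaging, the same holds for the mollifications of $Y$. Hence the distribution $-\operatorname{div}Y$ is a nonnegative Radon measure $\nu$.

The $\nu$-measure of a disk is minus the flux out of it. So $\nu$ has the finite symmetric derivative $-\Tr(DY(z))$ at every point $z$. A positive singular measure has infinite derivative almost everywhere with respect to itself. Thus $\nu$ is absolutely continuous, with density $-\Tr(DY)$ \cite[Theorems 7.14 and 7.15]{Ru}. Green's formula follows by passing to the limit from the mollifications.
\end{proof}

Let $\Phi(C)$ be the outward flux of $Y$ across a piecewise $C^1$ surrounding curve $C$. It does not change when a constant is added to $Y$, and it decreases strictly when $C$ is replaced by a curve enclosing it.

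\begin{lem}\label{lem:P1}
The field $Y$ satisfies {\rm(P1)}, and $\Phi(S_r)$ decreases to $\I(Y)$ as $r\to\infty$.
\end{lem}

\begin{proof}
It suffices to prove forward uniqueness locally; the flux argument is that of \cite{FGR}. If $Y(p)=0$, then $\|Y(z)\|\le\text{const}\cdot\|z-p\|$ near $p$, and Gronwall's inequality shows that a solution starting at $p$ is constant. If $Y(p)\neq0$, rotate the axes so that the first component $f$ of $Y$ is positive near $p$. Two solutions starting at $p$ are then graphs $y_1(x)$ and $y_2(x)$. Suppose that $y_1(b)<y_2(b)$, and let $a<b$ be the last abscissa at which they agree. The flux out of the region between the graphs over $[a,b]$ is $\int_{y_1(b)}^{y_2(b)}f(b,y)\,dy>0$, contrary to Lemma~\ref{lem:green}. So the graphs agree, and $dt=dx/f$ determines the time along them.

Let $\chi$ be smooth, equal to $0$ near $\overline D_\sigma$ and to $1$ outside a larger disk, and put $\widehat Y=\chi Y$. Then $\Tr(D\widehat Y)=\chi\Tr(DY)+\langle\nabla\chi,Y\rangle$ is locally integrable, and it is negative outside a disk. For large $r$, its integral over $D_r$ is $\Phi(S_r)$. Letting $r\to\infty$ completes the proof.
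\end{proof}

\subsection{Closed transversals}

We now assume that, for some $R_0>\sigma$ and $c>0$,
\begin{equation}\label{eq:deg}
\|Y(z)\|\ge c\ \text{ for }\|z\|\ge R_0,\qquad\text{and}\qquad\deg(Y,S_{R_0},0)=1 .
\end{equation}
Put $A[a,b]=\{z:a\le\|z\|\le b\}$. A solution \emph{crosses} this annulus outward (resp.\ inward) if it runs within it from $S_a$ to $S_b$ (resp.\ from $S_b$ to $S_a$).

\begin{lem}\label{lem:cross}
For each $R\ge R_0$ there is $b>R$ such that $A[R,b]$ is not crossed in both directions.
\end{lem}

\begin{proof}
Let $M=2\pi(R+2)\big(c+\max_{A[R,R+2]}\|Y\|\big)$. Fix $\rho>R+3+2M/c$, put $b=\rho+1$, and suppose that both crossings occur. Let $W$ be a mollification of $Y$ with $\|W-Y\|\le c/2$ on $A[R,b]$. By forward uniqueness, as the mollification becomes finer, the solutions of $W$ converge to the solution of $Y$ with the same initial point. So we may assume that $W$ has orbits crossing $A[R+1,\rho]$ in both directions. By Sard's theorem, the outward one is transversal to $S_a$ for some $a\in(R+1,R+2)$. Let $p$ be its last point on $S_a$.

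\begin{enumerate}
\item[(c.1)] Let $\alpha$ be an arc of an orbit of $W$ with distinct ends on $S_a$, lying otherwise in the interior of $A[a,\rho]$. Then $\alpha\subset D_{\rho-1}$.
\end{enumerate}
Together with an arc of $S_a$, the arc $\alpha$ bounds a compact disk $\Delta\subset A[a,\rho]$. One of the orthogonal fields $\pm W^\perp$ points into $\Delta$ along $\alpha$. Follow it from an interior point $m$ of $\alpha$. It has no zero in $\Delta$, so by the Poincar\'e--Bendixson theorem its trajectory leaves $\Delta$. It cannot do so through $\alpha$, so we obtain an arc $\beta$ from $m$ to $S_a$ that cuts $\Delta$ in two.

The field $W$ flows out of one of the two pieces across $\beta$, with flux $\int_\beta\|W\|\,ds\ge\frac c2(\|m\|-a)$. The rest of the boundary of that piece lies in $\alpha$, where the flux is zero, and in $S_a$, where it is at least $-M$. The total flux is negative, so $\|m\|\le a+2M/c<\rho-1$. This proves (c.1).

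Next we fill in the hole with a source. Identify $\R^2$ with $\mathbb C$. Since the degree is $1$, we can write $W(z)=\|W(z)\|\,e^{i\psi(z)}z/\|z\|$ on $A[R,b]$, with $\psi$ smooth and real, and with $|\psi(p)|<\pi/2$. Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,a-\varepsilon]$ and to $1$ on $[a,\infty)$, where $0<\varepsilon<1$. Define on $D_b$ the smooth field
\[
W^*(z)=e^{i\chi(\|z\|)\psi(z)}z .
\]
It has the same oriented orbits as $W$ in $A[a,\rho]$. It equals $z$ on $D_{a-\varepsilon}$, and $0$ is its only zero.

On a neighborhood of $p$ independent of $\varepsilon$, the angle between $W^*(z)$ and $z$ is bounded by a constant less than $\pi/2$. So for small $\varepsilon$ the backward orbit of $p$ enters $D_{a-\varepsilon}$ and tends to $0$. Thus one orbit of $W^*$ runs from $0$ to $S_\rho$. A periodic orbit in $\overline D_\rho$ would surround $0$ and meet that orbit, so there is none.

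By the Poincar\'e--Bendixson theorem, the backward orbit of a point of $D_\rho$ either reaches $S_\rho$ or tends to $0$ within $D_\rho$. The set $B$ of points of the second kind is open and contains $0$. It does not contain all of $\overline D_a$, because of the inward crossing. Hence some points $q_k\in B\cap\overline D_a$ converge to a point whose backward orbit reaches $S_\rho$. For large $k$, the backward orbit of $q_k$ leaves $D_{\rho-1}$, stays in $D_\rho$, and then tends to $0$. It contains an arc that contradicts (c.1).
\end{proof}

\begin{lem}\label{lem:transversal}
Let $Z$ be a continuous vector field on a neighborhood of $A=A[a,b]$. Suppose that no solution stays in $A$ for all $t\geq0$, and that none crosses $A$ outward. Then the interior of $A$ contains a smooth Jordan curve transversal to $Z$.
\end{lem}

\begin{proof}
For a piecewise $C^1$ path $\gamma$ in $A$, let $\tau(\gamma)$ be its duration and let $e(\gamma)=\int\|\dot\gamma-Z(\gamma)\|\,dt$. By the Arzel\`a--Ascoli theorem, a sequence of paths with bounded duration and $e\to0$ has a subsequence converging to a solution. The first hypothesis and a diagonal argument give $T>0$ such that no solution of duration $T$ lies in $A$. So there is $\varepsilon>0$ such that $e\ge\varepsilon$ for all paths of duration $T$, and for all paths of duration at most $T$ from $S_a$ to $S_b$.

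Hence $e\ge\varepsilon\lfloor\tau/T\rfloor$ for every path, and $e\ge\varepsilon\max(1,\lfloor\tau/T\rfloor)$ for every path from $S_a$ to $S_b$. It follows that
\[
V(z)=\inf\Big\{\frac{3T}{\varepsilon}\,e(\gamma)-\tau(\gamma):\ \gamma\text{ runs in $A$ from $S_a$ to }z\Big\}
\]
is finite, and that $V\le0$ on $S_a$ and $V\ge T$ on $S_b$. Appending a short path, run very fast, shows that $V$ is Lipschitz. Appending a piece of a solution shows that $\langle\nabla V,Z\rangle\le-1$ at interior points where $V$ is differentiable, hence almost everywhere.

Since $\nabla V$ is bounded and $Z$ is uniformly continuous, a fine mollification $V_1$ of $V$ satisfies $\langle\nabla V_1,Z\rangle<0$ on a slightly smaller annulus. It is less than $T/2$ on the inner boundary of that annulus and greater than $T/2$ on the outer one. Any component of $\{V_1=T/2\}$ in that annulus is the required curve.
\end{proof}

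\begin{prop}\label{prop:dyn}
Under \eqref{eq:deg}, infinity is an attractor of $Y$ if $\I(Y)\ge0$, and a repellor if $\I(Y)<0$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:P1} we may enlarge $R_0$ so that, for all $C^1$ surrounding curves $C$ in the region $\|z\|\ge R_0$, the flux $\Phi(C)$ is positive if $\I(Y)\ge0$ and negative if $\I(Y)<0$. Along a periodic orbit or a transversal curve the field has winding number $1$. So such a curve in this region is a surrounding curve. The sign of the flux shows that the region contains no periodic orbit. It also shows that transversal curves there are crossed outward if $\I(Y)\ge0$ and inward if $\I(Y)<0$.

We use the Poincar\'e--Bendixson theorem for continuous fields \cite[Chapter VII, Theorem 4.1]{Ha}: if a semi-trajectory stays in a compact set free of zeros, then that set contains a Jordan curve which is a periodic solution. Thus no positive or negative semi-trajectory stays in a compact part of the region. For each $R\ge R_0$, Lemma~\ref{lem:cross} gives an annulus $A[R,b]$ to which Lemma~\ref{lem:transversal} applies with $Z=Y$ or $Z=-Y$. We obtain a transversal curve $C_R$ enclosing $D_R$.

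If $\I(Y)\ge0$, a positive semi-trajectory starting outside $C_{R_0}$ crosses no $C_R$ inward, and it is unbounded. So it eventually remains outside each $C_R$; that is, it tends to infinity. If $\I(Y)<0$, the same argument applies to every negative semi-trajectory.
\end{proof}

\section{Hurwitz vector fields}\label{sec:5}

\subsection{Proof of Theorem \ref{thm:main}}

A Hurwitz field satisfies the standing hypotheses of Sections~\ref{sec:3} and~\ref{sec:4}. Item (i) is Lemma~\ref{lem:P1}, which also gives $\I(X+v)=\I(X)$.

(ii) If infinity is an attractor or a repellor of $X+v$, a transversal surrounding curve $C$ has $\deg(X,C,-v)=1$. Conversely, let $\deg(X,C,-v)>0$, and put $c=\min_C\|X+v\|$. The degree is the same at every $w$ with $\|w+v\|<c$. By \eqref{eq:count}, it equals $1$ and $X$ omits all these values outside $C$. So $Y=X+v$ satisfies \eqref{eq:deg}, and Proposition~\ref{prop:dyn} applies.

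(iii) Property (P2) makes $X$ injective on large circles. Conversely, if $X$ is injective on a surrounding curve $C$, then (P2) follows from Proposition~\ref{prop:count}. In that case $\deg(X,C,-v)=1$ for every $-v$ inside $X(C)$, by Lemma~\ref{lem:local}(c). So (ii) gives (P3).

(iv) Combine Proposition~\ref{prop:polygon} with (i) and (iii). \qed

\subsection{Proof of Theorem \ref{thm:counter}}

Use polar coordinates, with $e_r=(\cos\theta,\sin\theta)$ and $e_\theta=(-\sin\theta,\cos\theta)$. The function $h(r)=\int_0^r\mu$ is bounded, and $h(r)\ge r\mu(r)$. For a trigonometric polynomial $Q$, define
\begin{equation}\label{eq:family}
X=\big(Q'(\theta)-h(r)\big)e_r-Q(\theta)\,e_\theta .
\end{equation}
Then $\partial_rX=-\mu\,e_r$ and $\partial_\theta X=(Q+Q'')e_r-h\,e_\theta$. In the frame $(e_r,e_\theta)$, therefore,
\begin{equation}\label{eq:jac}
DX=\begin{pmatrix}-\mu(r)&(Q+Q'')/r\\0&-h(r)/r\end{pmatrix}.
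\end{equation}
Whatever $Q$ is, both eigenvalues are real and at most $-\mu(r)$. The field \eqref{eq:first} is the case $Q=\frac12\sin2\theta$, $\mu=(1+r)^{-2}$.

Adding a constant $v$ to \eqref{eq:family} replaces $Q$ by $Q+\ell$, where $\ell=-\langle v,e_\theta\rangle$ belongs to the span $\mathcal L$ of $\cos\theta$ and $\sin\theta$. We shall take for $Q$ a large multiple of
\[
q(\theta)=\sin3\theta+\tfrac1{10}\sin6\theta,\qquad\text{for which}\qquad q+q''=-\sin3\theta\,(8+7\cos3\theta).
\]

\begin{enumerate}
\item[(d.1)] For every $\ell\in\mathcal L$, the function $q+\ell$ has a zero at which its derivative is positive.
\end{enumerate}
This is a nonzero trigonometric polynomial of mean zero, so it passes from negative to positive values at some $\theta_0$. Suppose that its derivative vanishes there. Then its second derivative at $\theta_0$ is zero and its third derivative is nonnegative. Since $\ell+\ell''=0$, the function $q+q''$ vanishes at $\theta_0$ with nonnegative derivative. This forces $\sin3\theta_0=0$ and $\cos3\theta_0=-1$.

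Hence $q(\theta_0)=q(\theta_0+\pi)=0$, $q'(\theta_0)=-\frac{12}5$ and $q'(\theta_0+\pi)=\frac{18}5$. It follows that $\ell(\theta_0)=0$ and $\ell'(\theta_0)=\frac{12}5$. As $\ell(\theta+\pi)=-\ell(\theta)$, the function $q+\ell$ vanishes at $\theta_0+\pi$ with derivative $\frac65$. This proves (d.1).

\begin{enumerate}
\item[(d.2)] There is $\delta>0$ such that every $q+\ell$, $\ell\in\mathcal L$, has a zero at which its derivative exceeds $\delta$.
\end{enumerate}
Consider the compact family of functions $tq+a\cos\theta+b\sin\theta$, with $t\ge0$ and $t^2+a^2+b^2=1$. Each has a zero with positive derivative, by (d.1) if $t>0$ and trivially if $t=0$. Such zeros persist under perturbation, so one $\delta$ serves the whole family. Dividing by $t\in(0,1]$ gives (d.2).

Now take $Q=kq$ with $k\delta>\sup h$, and let $v$ be arbitrary. By (d.2), $Q+\ell$ has a zero $\theta_+$ at which its derivative exceeds $\sup h$. Being periodic, it also has a zero $\theta_-$ at which its derivative is at most $0$. By \eqref{eq:family}, the field $X+v$ is radial and points outward on the whole ray $\theta=\theta_+$. It is radial and points inward on the whole ray $\theta=\theta_-$.

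Thus arbitrarily distant points of the second ray have bounded positive semi-trajectories, so infinity is not an attractor. Arbitrarily distant points of the first ray have bounded negative semi-trajectories, so infinity is not a repellor. This proves (i), and (ii) follows from Theorem~\ref{thm:main}(iii). \qed

\begin{rmk}
In the numbering of its arXiv version, the proof in \cite{R13} rests on Proposition 2(i), which says that the half-Reeb components of a Hurwitz field $X=(f,g)$ are bounded. This fails even for fields on the whole plane. The field $e^{-x}(2-\cosh y,\,-\sinh y)$ has trace $-2e^{-x}$ and determinant $e^{-2x}(2\cosh y-1)$, so it is Hurwitz. Yet each half-strip $\{x\ge x_0,\ \cosh y\le2\}$ is an unbounded half-Reeb component for the level curves of $f$.

The cause is a sign error in Lemma 5 of that paper. Replace $g$ by $g+k$, on an arc along which $x$ increases by $d>0$. The hypotheses of that lemma are unchanged. The flux which it bounds from below decreases by $kd$, while the asserted lower bound increases by $kd$.
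\end{rmk}

\end{document}
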